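\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Divided differences and Bruhat chains]{Divided differences and weighted enumeration of Bruhat chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gaetz and Gao that six one-parameter families of weights on the strong Bruhat order all give $\binom{n}{2}!$ weighted maximal chains. We also prove their generalizations of Stembridge's formula and of the strong order Macdonald identity. All three results come from moving one differential operator through a product of divided differences.
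\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\wt$ be a function from the covering relations of the strong Bruhat order on $S_n$ to a commutative ring (definitions are recalled in Section \ref{sec:background}). For $v \leq w$, write
\[
m_{\wt}(v,w):=\sum_{v=u_0 \lessdot u_1 \lessdot \cdots \lessdot u_k=w} \ \prod_{r=1}^{k} \wt(u_{r-1} \lessdot u_r)
\]
for the weighted number of saturated chains from $v$ to $w$. Gaetz and Gao \cite{GG-chains} evaluated such sums for weights built from the following four statistics.

\begin{definition} \label{def:abcd}
To a covering relation $v \lessdot vt_{ij}$ with $i<j$ we attach the numbers
\begin{align*}
a &= \#\{k<i : v_i<v_k<v_j\}, & b &= \#\{i<k<j : v_k>v_j\},\\
c &= \#\{k>j : v_i<v_k<v_j\}, & d &= \#\{i<k<j : v_k<v_i\}.
\end{align*}
Draw $v$ with a dot in row $k$ and column $v_k$ for each $k$. Then $a,b,c,d$ count the dots directly above, to the right of, below, and to the left of the rectangle spanned by the two dots that move.
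\end{definition}

Two sets of weights had been studied earlier. For the \emph{Chevalley weights} $\alpha_i+\cdots+\alpha_{j-1}$, Stembridge \cite{Stembridge} found a product formula for $m_{\wt}(e,w_0)$, which equals $\binom n2!$ when every $\alpha_i$ is $1$; see also Postnikov and Stanley \cite{PS}. For the \emph{code weights} $1+2b$, Gaetz and Gao \cite{GG-duality} expressed $m_{\wt}(v,w_0)$ through the Schubert polynomial $\Sch_v$, and at $v=e$ the answer is again $\binom n2!$. The main theorem of \cite{GG-chains} accounts for this agreement.

\begin{theorem}[{\cite[Theorem 1.2]{GG-chains}}] \label{thm:main}
Let $(z_A,z_B,z_C,z_D)$ be any rearrangement of $(0,0,z,2-z)$, and let $\wt=1+az_A+bz_B+cz_C+dz_D$. Then
\[
m_{\wt}(e,w_0)=\binom n2!.
\]
\end{theorem}

The two statistics that occur in $\wt$ belong either to opposite or to adjacent sides of the rectangle, and each case has a stronger form.

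\begin{theorem}[{\cite[Theorem 1.3]{GG-chains}}] \label{thm:opposite}
Let $\wt(v \lessdot vt_{ij})=\alpha_i+\cdots+\alpha_{j-1}+z(b-d)$. Then
\[
m_{\wt}(e,w_0)=\binom n2! \prod_{1 \leq i<j \leq n} \frac{\alpha_i+\cdots+\alpha_{j-1}}{j-i}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{GG-chains}}] \label{thm:adjacent}
Let $\wt=1+(2-z)b+zc$. Then every $v \in S_n$ satisfies
\[
m_{\wt}(v,w_0)=\left(\binom n2-\ell(v)\right)! \cdot \Sch_v(1,\ldots,1).
\]
\end{theorem}

The proofs in \cite{GG-chains} start from the expansion of an operator $\Delta$ in the basis of padded Schubert polynomials. That expansion was deduced in \cite{GG-duality} from the $\mathfrak{sl}_2$-action of \cite{GG-sperner} and the derivative formula of Hamaker, Pechenik, Speyer, and Weigandt \cite{HPSW}. Gaetz and Tung \cite{GT} later generalized it, and Dennin \cite{Dennin} gave a proof with pipe dreams. From there, Theorem \ref{thm:opposite} is reduced to Stembridge's formula using Monk's rule, iterated commutators, and a vanishing lemma in the coinvariant algebra, while Theorem \ref{thm:adjacent} is obtained with the help of Macdonald's reduced word identity.

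Our proof uses none of these results, and assumes only the first properties of divided differences and Schubert polynomials. We show directly, by sorting a permutation, that the operator
\begin{equation} \label{eq:E}
E_{\beta}:=\sum_{i=1}^n \left(\beta_i x_i-q\,x_i^2\frac{\partial}{\partial x_i}\right)
\end{equation}
moves up the Bruhat order with the weights
\begin{equation} \label{eq:omega}
\omega_{\beta}(v \lessdot vt_{ij}):=\beta_i-\beta_j+q(b-d)
\end{equation}
(Proposition \ref{prop:key}). Theorem \ref{thm:opposite} is then a Vandermonde determinant. Theorem \ref{thm:adjacent} follows from the same proposition, because its weights also have the form \eqref{eq:omega} once $\beta$ is allowed to depend on $v$.

\begin{ex}
At $q=0$, Proposition \ref{prop:key} is Monk's rule. At $q=1$ and $\beta_i=n-i$, the operator \eqref{eq:E} is $\Delta$ with the padding variables set to $1$, and \eqref{eq:omega} gives the code weights.
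\end{ex}

Several of the ingredients are known. Moving a linear form through a reduced word is the classical proof of the Chevalley--Monk rule; see \cite{BGG} and \cite[Proposition 3.4]{RZ}. The derivation $\sum_i x_i^2\,\partial/\partial x_i$, its twists by linear forms, and its commutator with a divided difference appear in work of Khovanov and Qi \cite{KQ} and of Elias and Qi \cite{EQ}, so Lemma \ref{lem:commute} is not new. Elias and Qi also show that this derivation acts triangularly, with respect to Bruhat order, on products of divided differences, and they compute the diagonal terms. What we need are the terms indexed by covers. Commuting a derivation with divided differences is also the method used for the weak order in \cite{HPSW}. Finally, $E_\beta$ lifts the operator $M+zR$ of \cite{GG-chains} to the polynomial ring. As in that paper, we count chains by taking its powers, an idea credited there to Stanley, and we pass from Theorems \ref{thm:opposite} and \ref{thm:adjacent} to Theorem \ref{thm:main} by symmetry.

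The standard facts we use are stated in Section \ref{sec:background}. Section \ref{sec:opposite} contains Proposition \ref{prop:key} and the proof of Theorem \ref{thm:opposite}, and Section \ref{sec:adjacent} contains the proofs of Theorems \ref{thm:adjacent} and \ref{thm:main}.

\section{Background and definitions} \label{sec:background}

\subsection{Bruhat order}

We write permutations as words $w=w_1 \cdots w_n$. Right multiplication by the transposition $t_{ij}$ exchanges the entries in positions $i<j$, and $s_k:=t_{k,k+1}$. The \emph{length} $\ell(w)$ is the number of inversions of $w$, and an expression for $w$ as a product of $\ell(w)$ of the $s_k$ is \emph{reduced}. The Bruhat order has a cover $v \lessdot vt_{ij}$ whenever $\ell(vt_{ij})=\ell(v)+1$. Its least and greatest elements are $e=12\cdots n$ and $w_0=n \cdots 21$. We have $v \lessdot vt_{ij}$ exactly when $v_i<v_j$ and no $k$ with $i<k<j$ has $v_i<v_k<v_j$ (see \cite[Chapter 2]{BB}), so every cover satisfies
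\begin{equation} \label{eq:gap}
j-i=1+b+d.
\end{equation}

\subsection{Divided differences and Schubert polynomials}

All polynomials in $x_1,\ldots,x_n$ have coefficients in the field $\K=\Q(\alpha_1,\ldots,\alpha_{n-1},z)$. Let $s_k$ act by exchanging $x_k$ and $x_{k+1}$. The \emph{divided differences} are the operators
\[
N_k g:=\frac{g-s_kg}{x_k-x_{k+1}}.
\]

\begin{prop}[{\cite[Chapter II]{Macdonald}}] \label{prop:nil}
If $w=s_{k_1}\cdots s_{k_m}$ is reduced, then $N_w:=N_{k_1}\cdots N_{k_m}$ depends only on $w$. If the expression is not reduced, then $N_{k_1}\cdots N_{k_m}=0$.
\end{prop}

Let $\rho=(n-1,\ldots,1,0)$. The \emph{Schubert polynomial} of $w$, due to Lascoux and Sch\"utzenberger, is $\Sch_w:=N_{w^{-1}w_0}x^{\rho}$. It is homogeneous of degree $\ell(w)$.

\begin{prop}[{\cite[Chapter IV]{Macdonald}}] \label{prop:schubert}
The $\Sch_w$ with $w \in S_n$ are a basis of the span $V_n$ of the monomials dividing $x^\rho$. They do not change under the inclusion $S_n \subset S_{n+1}$. In particular, $N_{w_0}x^\rho=\Sch_e=1$.
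\end{prop}

For any polynomial $g$, let $\langle w,g\rangle$ be the constant term of $N_wg$. By homogeneity $\langle w,\Sch_v\rangle=0$ unless $\ell(w)=\ell(v)$. If the lengths agree, then $N_wN_{v^{-1}w_0}$ is a product of $\binom n2$ divided differences, so it vanishes unless $wv^{-1}w_0=w_0$. Hence
\begin{equation} \label{eq:dual}
\langle w,\Sch_v\rangle=\delta_{vw}, \qquad \text{and} \qquad g=\sum_{w \in S_n}\langle w,g\rangle\,\Sch_w \quad \text{for } g \in V_n.
\end{equation}

\section{Proof of Theorem \ref{thm:opposite}} \label{sec:opposite}

Fix $q \in \K$. For $\beta \in \K^n$, define $E_\beta$ and $\omega_\beta$ by \eqref{eq:E} and \eqref{eq:omega}. We first move $E_\beta$ past a single divided difference.

\begin{lemma} \label{lem:commute}
Let $\beta'$ be obtained from $\beta$ by replacing $(\beta_k,\beta_{k+1})$ with $(\beta_{k+1}-q,\beta_k-q)$. Then
\[
N_kE_\beta=E_{\beta'}N_k+(\beta_k-\beta_{k+1}).
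\]
\end{lemma}

\begin{proof}
Write $E_\beta=h-qL$, where $h=\sum_i\beta_ix_i$ and $L=\sum_i x_i^2\,\partial/\partial x_i$. From the definition of $N_k$,
\[
N_k(hg)=(s_kh)N_kg+(\beta_k-\beta_{k+1})g.
\]
The derivation $L$ commutes with $s_k$. Applying it to $g-s_kg=(x_k-x_{k+1})N_kg$ and dividing by $x_k-x_{k+1}$ gives
\[
N_kLg=(x_k+x_{k+1})N_kg+LN_kg.
\]
Subtract $q$ times the second equation from the first.
\end{proof}

\begin{prop} \label{prop:key}
For every $w \in S_n$ and every polynomial $g$,
\[
\langle w,E_\beta g\rangle=\sum_{v:\ v \lessdot w}\omega_\beta(v \lessdot w)\,\langle v,g\rangle.
\]
\end{prop}

\begin{proof}
Choose a reduced expression $w=s_{k_\ell}\cdots s_{k_1}$. Multiplying on the right by $s_{k_1},\ldots,s_{k_\ell}$ in turn sorts the word $w_1\cdots w_n$ by adjacent swaps. Each swap removes an inversion, so two entries are swapped once if they are inverted in $w$, and otherwise never.

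Let the entry $w_i$ carry a label, which starts at $\beta_i$ and drops by $q$ each time that entry is swapped. Let $\beta^{(r)}$ list the labels from left to right after $r$ swaps. Let $\lambda_r$ be the label in position $k_r$ minus the label in position $k_r+1$, just before the $r$-th swap. Lemma \ref{lem:commute} says that $N_{k_r}E_{\beta^{(r-1)}}=E_{\beta^{(r)}}N_{k_r}+\lambda_r$, and so
\begin{equation} \label{eq:push}
N_wE_\beta=E_{\beta^{(\ell)}}N_w+\sum_{r=1}^{\ell}\lambda_r\,N_{k_\ell}\cdots\widehat{N_{k_r}}\cdots N_{k_1},
\end{equation}
where the hat marks an omitted factor.

Suppose that the $r$-th swap exchanges $w_i$ and $w_j$, with $i<j$. Then $u=s_{k_1}\cdots s_{k_{r-1}}$ sends $k_r$ to $i$ and $k_r+1$ to $j$, so
\[
v:=wt_{ij}=wus_{k_r}u^{-1}=s_{k_\ell}\cdots\widehat{s_{k_r}}\cdots s_{k_1}.
\]
By Proposition \ref{prop:nil}, the $r$-th summand in \eqref{eq:push} is $\lambda_rN_v$ if $v \lessdot w$, and is zero otherwise. Each $v \lessdot w$ arises from exactly one inversion of $w$, and hence from exactly one $r$.

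We now compute $\lambda_r$ when $v \lessdot w$. Just before the $r$-th swap, $w_i$ and $w_j$ are adjacent, so any other entry is on the same side of both. An entry that did not start between them has therefore been swapped with both or with neither, and it contributes nothing to $\lambda_r$. An entry that started between them has been swapped with exactly one. Of these entries, $b$ are larger than both, so they are inverted only with $w_j$. The other $d$ are smaller than both, so they are inverted only with $w_i$. Thus
\[
\lambda_r=(\beta_i-qd)-(\beta_j-qb)=\omega_\beta(v \lessdot w).
\]
Finally, apply \eqref{eq:push} to $g$ and take constant terms. The first term on the right contributes nothing, since $E_{\beta^{(\ell)}}$ raises degrees by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opposite}]
Take $q=z$ and $\beta_i=\alpha_i+\cdots+\alpha_{n-1}$, with $\beta_n=0$, so that $\omega_\beta=\wt$. By Proposition \ref{prop:key} and induction on length,
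\[
m_{\wt}(e,w)=\langle w,E_\beta^{\ell(w)}1\rangle.
\]
The $n$ summands in \eqref{eq:E} act on different variables, so they commute, and the $i$-th sends $x_i^m$ to $(\beta_i-mz)x_i^{m+1}$. The multinomial theorem gives
\[
E_\beta^{\binom n2}1=\binom n2!\sum_{\gamma_1+\cdots+\gamma_n=\binom n2}p_{\gamma_1}(\beta_1)\cdots p_{\gamma_n}(\beta_n)\,x^\gamma,
\]
where $p_m(y):=y(y-z)\cdots(y-(m-1)z)/m!$.

For each $k$ we have $N_{w_0}s_k=-N_{w_0}$, because $N_ks_k=-N_k$ and $w_0$ has a reduced expression ending in $s_k$. So $N_{w_0}$ kills $x^\gamma$ if two exponents agree. In the remaining terms $\gamma_i=n-\sigma_i$ for some $\sigma \in S_n$, and $N_{w_0}x^\gamma=\sgn(\sigma)N_{w_0}x^\rho=\sgn(\sigma)$. Therefore
\[
m_{\wt}(e,w_0)=\binom n2!\,\det\big(p_{n-j}(\beta_i)\big)_{i,j=1}^n.
\]
Since $p_m(y)$ has leading term $y^m/m!$, column operations turn the determinant into
\[
\det\left(\frac{\beta_i^{\,n-j}}{(n-j)!}\right)_{i,j=1}^n=\prod_{i<j}\frac{\beta_i-\beta_j}{j-i}. \qedhere
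\]
\end{proof}

\section{Proof of Theorem \ref{thm:adjacent}} \label{sec:adjacent}

We use Proposition \ref{prop:key} again, this time choosing $\beta$ according to the Lehmer code of $v$.

\begin{lemma} \label{lem:recurrence}
Let $\wt=1+(2-z)b+zc$. For every $v \in S_n$,
\[
\sum_{w \in S_n:\ v \lessdot w}\wt(v \lessdot w)\,\Sch_w(1,\ldots,1)=\left(\binom n2-\ell(v)\right)\Sch_v(1,\ldots,1).
\]
\end{lemma}

\begin{proof}
Let $\kappa_i=\#\{k>i : v_k<v_i\}$, so that $\sum_i\kappa_i=\ell(v)$. We regard $v$ as an element of $S_{n+1}$ and work with $n+1$ variables, taking
\[
q=1-z, \qquad \beta_i=n-i-z\kappa_i \quad (i \leq n), \qquad \beta_{n+1}=0.
\]
The last summand of $E_\beta$ kills $\Sch_v \in V_n$, and each of the others raises the exponent of one of $x_1,\ldots,x_n$ by one. So $E_\beta\Sch_v \in V_{n+1}$, and Proposition \ref{prop:key} and \eqref{eq:dual} give
\[
E_\beta\Sch_v=\sum_{w \in S_{n+1}:\ v \lessdot w}\omega_\beta(v \lessdot w)\,\Sch_w.
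\]

Consider a cover $w=vt_{ij}$ in this sum. Both $\kappa_i-d$ and $\kappa_j-c$ count the $k>j$ with $v_k<v_i$, so $\kappa_i-\kappa_j=d-c$. If $j \leq n$, then by \eqref{eq:gap},
\[
\omega_\beta(v \lessdot w)=(1+b+d)-z(d-c)+(1-z)(b-d)=\wt(v \lessdot w).
\]
If $j=n+1$, then $b=0$ and $\kappa_i=d=n-i$, so $\omega_\beta(v \lessdot w)=(1-z)d-(1-z)d=0$. Hence
\begin{equation} \label{eq:poly}
\sum_{w \in S_n:\ v \lessdot w}\wt(v \lessdot w)\,\Sch_w=E_\beta\Sch_v.
\end{equation}
Now set every $x_i$ equal to $1$. For each monomial $x^\gamma$ of degree $\ell(v)$, the value of $E_\beta x^\gamma$ is
\[
\sum_i(\beta_i-q\gamma_i)=\binom n2-z\ell(v)-(1-z)\ell(v)=\binom n2-\ell(v). \qedhere
\]
\end{proof}

\begin{remark}
At $z=0$, equation \eqref{eq:poly} is the expansion of $\Delta$ from \cite{GG-duality}, written without padding. Likewise, Theorem \ref{thm:opposite} at $z=0$ is Stembridge's formula for $S_n$. Both are inputs to the proof in \cite{GG-chains}, and both are by-products here.
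\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:adjacent}]
Both sides equal $1$ at $v=w_0$. For $v \neq w_0$, group the chains by their first step. By downward induction on length,
\[
m_{\wt}(v,w_0)=\left(\binom n2-\ell(v)-1\right)!\sum_{w \in S_n:\ v \lessdot w}\wt(v \lessdot w)\,\Sch_w(1,\ldots,1),
\]
and Lemma \ref{lem:recurrence} evaluates the sum.
\end{proof}

It remains to rotate the permutation matrices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F(z_A,z_B,z_C,z_D)$ be the weighted number of maximal chains for the weights $1+az_A+bz_B+cz_C+dz_D$. The bijection $v \mapsto w_0v^{-1}$ moves the dot $(k,v_k)$ to $(v_k,n+1-k)$, which is a clockwise quarter turn. It sends length $\ell$ to $\binom n2-\ell$, and it preserves the property of differing by a transposition. So it reverses covers and permutes the maximal chains. It also turns the rectangle of Definition \ref{def:abcd}, so a cover with statistics $(a,b,c,d)$ goes to one with statistics $(d,a,b,c)$. Hence $F$ is invariant under cyclic shifts of its arguments.

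Up to cyclic shifts and the substitution $z \mapsto 2-z$, the only rearrangements of $(0,0,z,2-z)$ are $(0,2-z,z,0)$ and $(0,2-z,0,z)$. The first is the case $v=e$ of Theorem \ref{thm:adjacent}. For the second, \eqref{eq:gap} gives
\[
1+(2-z)b+zd=(j-i)+(1-z)(b-d),
\]
so Theorem \ref{thm:opposite} applies with every $\alpha_i=1$ and with $1-z$ in place of $z$. In both cases $F=\binom n2!$.
\end{proof}

\end{document}
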